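\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Spectral edge regularity of interacting magnetic Hamiltonians}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
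\end{center}

\begin{abstract}
We find the optimal modulus of continuity, per particle and uniformly in the volume, of many-body ground state energies under a bounded magnetic field of intensity $\epsilon$. In dimensions two and three we prove the bound $|\epsilon|\ln(1/|\epsilon|)$ for all short-range lattice Hamiltonians, also at positive temperature, and for Schr\"odinger operators with repulsive pair interactions. In contrast with Bellissard's theorem for one particle, the logarithm is needed even for a constant field $B$. We prove that in the condensed phase of half-filled hard-core bosons, and of the quantum XY model of any spin, the free energy density grows like $B\ln(1/B)$, with a coefficient which is at least one quarter of the condensate density. This is the vortex law of Onsager, Feynman and Abrikosov. It follows from a two-sided comparison with the London energy, valid for every weak magnetic field.
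\end{abstract}

\section{Introduction and main results}

This paper studies how the bottom of the spectrum of an interacting quantum system moves under a bounded, non-decaying magnetic field of intensity $\epsilon$. We look for estimates which are proportional to the number of particles, so that they survive the thermodynamic limit.

For one particle the subject has a long history. The vector potential grows at infinity, hence regular perturbation theory does not apply. Continuity of the spectrum was established in \cite{E,AS,N1}. Bellissard \cite{B} proved that the gap edges of Harper-like operators are Lipschitz functions of a constant field; see \cite{C,CGSS} for extensions. For arbitrary bounded fields Nenciu \cite{N2} obtained the modulus $|\epsilon|\ln(1/|\epsilon|)$. Cornean and Purice \cite{CP} proved this bound for integral operators with quadratic off-diagonal decay, and removed the logarithm for constant and for slowly varying fields.

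The proofs in \cite{N2,CP} localize the particle on the length $|\epsilon|^{-1/2}$ and change the gauge around the centre of localization. With many particles each one would need its own centre, which violates the statistics. One can still cut the system into cubes of side $L$, but this costs $L^{-1}+|\epsilon|L$ and only gives the exponent $1/2$.

There is also a physical reason to expect that Bellissard's theorem fails. According to Onsager, Feynman and Abrikosov \cite{O,F,A}, a condensate responds to a weak field $B$ by creating vortices with density $B/2\pi$, each with an energy of order $\ln(1/B)$. The resulting law $B\ln(1/B)$ is a theorem in the Ginzburg--Landau and Gross--Pitaevskii theories \cite{SS,CY}, and the latter theory has been derived in a scaling limit where the interaction depends on the particle number \cite{LS}. Sewell \cite{Se} showed that off-diagonal long-range order is incompatible with a uniform field, without estimating the energy. We know of no published proof of the vortex law for a fixed quantum Hamiltonian in the thermodynamic limit.

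We settle both sides of the regularity problem. Theorem \ref{thm1} shows that the modulus $|\epsilon|\ln(1/|\epsilon|)$ holds for interacting systems. Theorem \ref{thm2} compares the energy of a strongly interacting lattice gas in an arbitrary weak field with the London energy. Corollary \ref{cor} deduces the vortex law, and with it the optimality of the modulus. These three statements are given in the remainder of this section, and each of the following sections proves one of them.

\subsection{The main theorem}

Throughout, $d\in\{2,3\}$ and $T\geq0$ is the temperature. For a self-adjoint matrix $H$ and a density matrix $\rho$ we write $\rho(H)=\Tr\rho H$ and
$$\cF(H,\rho):=\rho(H)+T\Tr\rho\ln\rho,\qquad F(H):=\min_\rho\cF(H,\rho).$$
Thus $F(H)=-T\ln\Tr e^{-H/T}$ if $T>0$, and $F(H)$ is the lowest eigenvalue if $T=0$. The function $F$ is concave and monotone, and $|F(H)-F(H')|\leq\|H-H'\|$.

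A \emph{lattice potential} is a real function $A_{xy}=-A_{yx}$ on oriented nearest-neighbour bonds. We denote by $A(\gamma)$ its sum along a path $\gamma$, and by $\dd A(p)$ its sum around a plaquette $p$, that is, the magnetic flux. We write $v\sim A$ if there is a real function $\theta$ such that $v_{xy}\equiv A_{xy}-\theta_y+\theta_x$ modulo $2\pi$ on all bonds.

Let each site of a finite set $\Lambda\subset\Z^d$ carry a finite-dimensional spin system, or finitely many fermionic modes, with a particle number $n_x$ whose spectrum lies in $\{0,\dots,q\}$. Put $n_X=\sum_{x\in X}n_x$.

\begin{definition}
An interaction is a family of self-adjoint operators $\Phi(X)$, $X\subset\Lambda$, such that $\Phi(X)$ is localized in $X$ and commutes with $n_X$. Using the lattice distance, we set
$$\|\Phi\|_2:=\sup_x\sum_{X\ni x}|X|^2(\diam X)^2\,\|\Phi(X)\|.$$
\end{definition}

For each $X$ fix a point of $X$ and shortest paths $\gamma_{X,y}$ from that point to every $y\in X$. The Peierls substitution gives the Hamiltonian
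\begin{equation}\label{peierls}
H_A:=\sum_Xe^{iG_X(A)}\Phi(X)e^{-iG_X(A)}+W,\qquad G_X(A):=\sum_{y\in X}A(\gamma_{X,y})\,n_y,
\end{equation}
where $W$ is an arbitrary real function of the $n_x$, for instance a Coulomb energy. If $v\sim A$, then $H_v$ and $H_A$ are conjugate under the unitary $\exp(-i\sum\theta_xn_x)$. We denote by $F_n(A)$ the free energy of $H_A$ restricted to the sector $n_\Lambda=n$.

We also consider continuous systems. Let $\Omega\subset\R^d$ be open and let $A_0,A$ be $C^1$ vector potentials on $\R^d$. Let $w\geq0$ be a symmetric measurable function on $\Omega^2$, and let $V$ be a real measurable function whose negative part obeys the form bound $V_-\leq-\frac12\Delta+V_0$, with $V_0\geq0$. Consider the quadratic forms of
\begin{equation}\label{schr}
\sum_{j=1}^k\Big(\big(-i\nabla_j-A_0(x_j)-\epsilon A(x_j)\big)^2+V(x_j)\Big)+\sum_{i<j}w(x_i,x_j)
\end{equation}
on compactly supported Lipschitz functions on $\Omega^k$, symmetric for bosons and antisymmetric for fermions. Let $\cE_n(\epsilon)$ be the infimum of the energy over normalized states with $0\leq k\leq n$ particles. The vacuum has energy zero, and a chemical potential can be included in $V$.

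\begin{theorem}\label{thm1}
There is a numerical constant $C$ such that the following bounds hold for $0<|\epsilon|\leq1/2$ and for all $n$.
\begin{enumerate}
\item For every lattice system \eqref{peierls}, every $T\geq0$ and every potential with $|\dd A|\leq1$,
$$|F_n(\epsilon A)-F_n(0)|\leq Cq^2\|\Phi\|_2\;n\,|\epsilon|\ln(1/|\epsilon|).$$
\item For every continuous system \eqref{schr} with $|\partial_jA_k-\partial_kA_j|\leq1$,
$$|\cE_n(\epsilon)-\cE_n(0)|\leq C(1+V_0)\;n\,|\epsilon|\ln(1/|\epsilon|).$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem1}
A background field can be absorbed into $\Phi$ or $A_0$ without changing the constants, so the bounds hold around every $\epsilon_0$. Changing the signs of $\Phi$ and $W$ covers the top of the spectrum. For $n=1$, part 1 is the discrete form of the logarithmic bound for the extreme edges in \cite{N2,CP}. Summing over the sectors shows that part 1 also holds for $F(H_{\epsilon A})$, with $n$ replaced by $q|\Lambda|$.
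\end{remark}

\subsection{Application to hard-core bosons and the XY model}

Let $S^1_x,S^2_x,S^3_x$ be spin operators with spin $S\in\{\frac12,1,\frac32,\dots\}$, and put $\sigma_x=(S^1_x,S^2_x)$. Let $R_s$ be the rotation of $\R^2$ by the angle $s$. From now on, except in Section \ref{sec2},
\begin{equation}\label{xy}
H_A=-\sum_{b=(x,y)}\sigma_x\cdot R_{A_{xy}}\sigma_y=-\frac12\sum_{b=(x,y)}\big(e^{iA_{xy}}S_x^-S_y^++e^{-iA_{xy}}S_x^+S_y^-\big),
\end{equation}
with each bond counted once. This has the form \eqref{peierls} with $n_x=S^3_x+S$. For $S=1/2$ it describes hard-core bosons, at the chemical potential corresponding to half filling. Unless stated otherwise, we work on the torus $(\Z/N\Z)^d$ with $N\geq4$ even.

Let $\kappa_N$ be the value of $\sigma_x\cdot\sigma_y$, for neighbours $x,y$, in the Gibbs state of $H_0$ (at $T=0$, in the limit of these states). Put $\kappa=\limsup_N\kappa_N$. We have $0\leq\kappa_N\leq S(S+1)$. For a cube $Q$ let $\bar\sigma_Q=|Q|^{-1}\sum_{x\in Q}\sigma_x$, and let $M_\ell$ be the average of $|\bar\sigma_Q|^2$ over all cubes $Q$ with $\ell^d$ sites in the torus.

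\begin{definition}\label{defm}
The condensate density at temperature $T$ is
$$m_*^2:=\inf_{\ell\geq1}\ \lim_{\eta\downarrow0}\ \liminf_{N\to\infty}\ \min\big\{\rho(M_\ell):\ \cF(H_0,\rho)\leq F(H_0)+\eta N^d\big\}.$$
The London energy of a lattice potential, with cut-off $0<a\leq\pi$, is
$$\cL_a(A):=\frac12\min_{v\sim A}\sum_b\min\{|v_b|,a\}^2.$$
\end{definition}

In words, $m_*^2$ is the smallest long-range order parameter which is compatible with the equilibrium free energy density. The cut-off $a$ only affects the energy of the vortex cores, and $(a/\pi)^2\cL_\pi\leq\cL_a\leq\cL_\pi$.

\begin{theorem}\label{thm2}
Assume that $d=2$ and $T=0$, or that $d=3$ and $T\geq0$.
\begin{enumerate}
\item For every $0<\gamma<m_*^2$ there are positive constants $a,\epsilon_0,C,N_0$ with the following property. If $N\geq N_0$, and if the flux of $A$ through every plaquette lies within $\epsilon_0$ of $2\pi\Z$, then
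\begin{equation}\label{london}
\gamma\,\cL_a(A)-C(T+N^{-d})\ \leq\ F(H_A)-F(H_0)\ \leq\ \kappa_N\,\cL_\pi(A).
\end{equation}
The upper bound holds for all $A$ and $N$.
\item At $T=0$ we have $m_*^2\geq S^2-0.46\,S>0$. If $d=3$, then $m_*^2>0$ for all sufficiently small $T$.
\end{enumerate}
\end{theorem}

The potential $A^B_{xy}=\frac B2(x_1y_2-x_2y_1)$ describes a constant field $B$. Let $f(B)$ be the limit of $|\Lambda|^{-1}F(H_{A^B})$ along cubes $\Lambda\subset\Z^d$ with free boundary conditions. The limit exists by the usual subadditivity argument, since all translates of $A^B$ are gauge equivalent. The function $f$ is even.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm2},
$$\frac{m_*^2}{4}\ \leq\ \liminf_{B\downarrow0}\frac{f(B)-f(0)}{B\ln(1/B)}\ \leq\ \limsup_{B\downarrow0}\frac{f(B)-f(0)}{B\ln(1/B)}\ \leq\ \frac\kappa4.$$
In particular, the modulus in Theorem \ref{thm1}(1) is optimal, already for a constant field and a translation invariant nearest-neighbour interaction with $q=1$.
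\end{corollary}

\begin{remark}
At $T=0$ the two coefficients lie between $(S^2-0.46S)/4$ and $(S^2+S)/4$, so they agree to leading order as $S\to\infty$. One expects that for each $S$ the limit exists and equals one quarter of the helicity modulus. We do not prove this. Nor do we prove optimality for a fixed interaction in the continuum.
\end{remark}

\begin{remark}
The logarithm also occurs for fermions. In \eqref{xy} with $S=1/2$, replace $S_x^-$ by the pair operator $c_{x\downarrow}c_{x\uparrow}$, and give each singly occupied site an energy larger than $d$. Such sites are conserved, and they do not occur in a ground state for any $A$. The ground state energy density in the field $B$ is then $f(2B)$.
\end{remark}

\begin{remark}
Let us indicate the origin of the methods. Theorem \ref{thm1} averages over changes of gauge, as \cite{CP} does. Here the gauges have modulus one and contain random vortex lines, which makes them compatible with interactions and statistics. Theorem \ref{thm2} uses Gaussian domination \cite{FSS,DLS}; reflections in the presence of a gauge field appear in Lieb's flux phase theorem \cite{Li}. The main difficulty is that Gaussian domination only sees the expectation of $\sigma_x$, which vanishes in the Gibbs state. Lemma \ref{pin} overcomes this by producing a state which breaks the symmetry and has small fluctuations everywhere, for any magnetic field. Part 2 of Theorem \ref{thm2} adapts the proof of long-range order by Kennedy, Lieb and Shastry \cite{KLS}, which concerns the periodic Gibbs state, to all the states allowed in Definition \ref{defm}.
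\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

We may assume $\epsilon>0$, and we write $\bar\epsilon:=\epsilon\ln(1/\epsilon)$. In this section $C$ denotes numerical constants. It is enough to bound the energy with the field from above by the energy without it. The opposite bound follows by absorbing $\epsilon A$ into the background and replacing $A$ by $-A$.

\begin{lemma}\label{gauge}
Let $A$ be a lattice potential on $\Z^d$ with $|\dd A|\leq\epsilon\leq1/2$. There is a random potential $v\sim A$ such that, for every bond $b$,
$$|\E v_b|\leq C\epsilon,\qquad \E v_b^2\leq C\bar\epsilon.$$
\end{lemma}

\begin{proof}
A potential on $\Z^2$ extends to $\Z^3$, constantly in $x_3$ and by zero on vertical bonds. So we may take $d=3$. We orient each plaquette by its normal in a positive coordinate direction.

We first work in a cube $Q$ with $L^3$ sites, $L\geq2$, and assume $0\leq\dd A\leq2\epsilon$. Consider the edges of the dual lattice which cross plaquettes of $Q$, directed in the positive coordinate directions. The fluxes define a non-negative flow on this acyclic network. It is conserved at the centre of every unit cube in $Q$, because $\dd\dd A=0$. Decomposing the flow into paths gives
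\begin{equation}\label{flow}
\dd A(p)=2\pi\sum_{\gamma\text{ crosses }p}\lambda_\gamma,\qquad\lambda_\gamma\geq0,
\end{equation}
where the finitely many paths $\gamma$ start and end outside $Q$ and are monotone in each coordinate.

Extend each $\gamma$ to an infinite monotone path by continuing its first and last edges. Put $s(x)=x_1+x_2+x_3$, and let $\zeta(x)\in\mathbb{C}$ be the orthogonal projection of $x$ onto the plane $s=0$, oriented by $(1,1,1)$. Then $\gamma$ is a graph $\zeta=g(s)$ with a $1$-Lipschitz function $g$. The function $\psi_\gamma=\zeta-g\circ s$ is uniformly Lipschitz, vanishes on $\gamma$, and satisfies $|\psi_\gamma(x)|\geq\dist(x,\gamma)$. Let $w_\gamma(b)$ be the increment of $\arg\psi_\gamma$ along the bond $b$. Since $\dist(b,\gamma)\geq1/2$, it is well defined, and
$$|w_\gamma(b)|\leq C/\dist(b,\gamma).$$
The winding number of $\psi_\gamma$ around a plaquette $p$ of $Q$ is one if $\gamma$ crosses $p$, and zero otherwise. Hence $\dd w_\gamma(p)$ equals $2\pi$ or $0$ accordingly.

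Let $\xi_\gamma$ be independent Poisson variables with means $\lambda_\gamma$, and put
$$v:=\sum_\gamma(\lambda_\gamma-\xi_\gamma)\,w_\gamma.$$
By \eqref{flow}, $\dd v\equiv\dd A$ modulo $2\pi$, so $v\sim A$ on $Q$. Clearly $\E v=0$. A path which comes within distance $r\geq1/2$ of a bond $b$ of $Q$ must enter the intersection of $Q$ with a lattice cube of side $O(r)$ around $b$. The boundary of this intersection has $O(r^2)$ plaquettes. By \eqref{flow}, these paths have total weight at most $C\epsilon r^2$. Summing over dyadic $r\leq CL$, we get
$$\E v_b^2=\sum_\gamma\lambda_\gamma w_\gamma(b)^2\leq C\epsilon\ln L.$$
A general $A$ is the difference of $A+A'$ and $A'$, where $A'$ has flux $\epsilon$ through every plaquette. Subtracting the two random potentials gives the same conclusion for $A$.

Now take $L=\lceil1/\epsilon\rceil$ and partition $\Z^3$ into such cubes, with a uniformly distributed random shift. The construction in each cube defines a function $\theta$ on $\Z^3$. On a bond which joins two different cubes, let $v_{xy}$ be the representative of $A_{xy}-\theta_y+\theta_x$ in $[-\pi,\pi]$. A given bond is of this kind with probability $1/L\leq\epsilon$, and the lemma follows.
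\end{proof}

\noindent{\bf Lattice systems.} Apply the lemma to $\epsilon A$ and write $G=G_X(v)$. By Minkowski's inequality,
$$\|\E G\|+\E\|G\|^2\leq Cq^2|X|^2(\diam X)^2\,\bar\epsilon.$$
Taylor's formula gives $\|e^{iG}\Phi e^{-iG}-\Phi-i[G,\Phi]\|\leq2\|G\|^2\|\Phi\|$. Therefore the operator $Y_X:=\E\,e^{iG}\Phi(X)e^{-iG}-\Phi(X)$ satisfies
$$\|Y_X\|\leq Cq^2|X|^2(\diam X)^2\|\Phi(X)\|\,\bar\epsilon.$$
It commutes with $n_X$ and vanishes on the kernel of $n_X$, where $G=0$. Hence $Y_X\leq\|Y_X\|\,n_X$, and
$$\E H_v\leq H_0+Cq^2\|\Phi\|_2\,\bar\epsilon\;n_\Lambda.$$
In the $n$-particle sector each $H_v$ is unitarily equivalent to $H_{\epsilon A}$. By concavity and monotonicity of $F$ in this sector,
$$F_n(\epsilon A)=\E F(H_v)\leq F(\E H_v)\leq F_n(0)+Cq^2\|\Phi\|_2\,n\bar\epsilon.$$

\vspace{0.2cm}

\noindent{\bf Continuous systems.} Apply Lemma \ref{gauge} to the integrals of $\epsilon A$ along the bonds, and let $\theta$ be the resulting random gauge. Choose $0\leq\eta\in C_0^\infty(\R^d)$ such that the functions $\eta_y=\eta(\cdot-y)$, $y\in\Z^d$, sum to one. Define
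$$u(x):=\sum_{y\in\Z^d}\eta_y(x)\exp\Big(i\theta_y+i\epsilon\int_{[y,x]}A\Big),\qquad\Pi:=-i\nabla-\epsilon A.$$
Then $u\in C^1$ and $|u|\leq1$. We claim that, for all $x$,
\begin{equation}\label{ubound}
\E(1-|u|^2)+\E|\Pi u|^2+|\E\,\bar u\,\Pi u|\leq C\bar\epsilon.
\end{equation}
Fix $x$ and a lattice point $y_0$ near it. Only boundedly many $y$ contribute to $u(x)$. By Stokes' theorem their phases have the form $\varphi+\alpha_y$ modulo $2\pi$. Here $\varphi$ is the phase of the term $y_0$, and $\alpha_y$ is minus the sum of $v$ along a shortest path from $y_0$ to $y$, plus a deterministic $O(\epsilon)$. Moreover, $\Pi\exp(i\epsilon\int_{[y,x]}A)$ is $O(\epsilon)$ for these $y$. Since $\sum\nabla\eta_y=0$,
$$u=e^{i\varphi}\sum_y\eta_ye^{i\alpha_y},\qquad \Pi u=-ie^{i\varphi}\sum_y(e^{i\alpha_y}-1)\nabla\eta_y+O(\epsilon).$$
With $\alpha=\max_y|\alpha_y|$, this gives $1-|u|^2\leq2\alpha^2$, $|\Pi u|\leq C(\alpha+\epsilon)$, and
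$$\bar u\,\Pi u=\sum_y\alpha_y\nabla\eta_y+O(\alpha^2+\epsilon).$$
As $|\E\alpha_y|\leq C\epsilon$ and $\E\alpha^2\leq C\bar\epsilon$, we obtain \eqref{ubound}.

Let $\Psi$ be a normalized state with $k\leq n$ particles whose energy at $\epsilon=0$ is at most $\cE_n(0)+\delta\leq\delta$. By the diamagnetic inequality and $w\geq0$, both its kinetic energy and the expectation of $\sum_jV_-(x_j)$ are at most $2V_0n+2\delta$. We use the geometric localization in Fock space, see \cite{Le}. For $I\subset\{1,\dots,k\}$ put
$$\Psi_I:=\prod_{i\in I}u(x_i)\prod_{j\notin I}\big(1-|u(x_j)|^2\big)^{1/2}\;\Psi.$$
For fixed $(x_j)_{j\notin I}$ this is an admissible trial function of the variables $(x_i)_{i\in I}$, and $\sum_I\|\Psi_I\|^2=1$. Apply the definition of $\cE_n(\epsilon)$ to these functions, integrate over the fixed variables and sum over $I$. With $P_j=-i\nabla_j-A_0(x_j)$ and $u_j=u(x_j)$, the result is
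$$\cE_n(\epsilon)\leq\sum_j\|u_jP_j\Psi+(\Pi u)(x_j)\Psi\|^2+\int\Big(\sum_jV(x_j)|u_j|^2+\sum_{i<j}w(x_i,x_j)|u_iu_j|^2\Big)|\Psi|^2.$$
Now use $|u|\leq1$, $w\geq0$ and $V|u|^2\leq V+V_-(1-|u|^2)$, and take the expectation. By \eqref{ubound},
$$\cE_n(\epsilon)\leq\cE_n(0)+\delta+C\bar\epsilon\sum_j\big(1+\|P_j\Psi\|^2+\la\Psi,V_-(x_j)\Psi\ra\big).$$
Letting $\delta\to0$ ends the proof. \qed

\section{Proof of Theorem \ref{thm2}}

The upper bound is variational. The Gibbs state $\rho_0$ of $H_0$ is invariant under the lattice symmetries and under the rotation by $\pi$ around the first spin axis. Hence $\rho_0(\sigma_x\cdot R_s\sigma_y)=\kappa_N\cos s$ on every bond. For each $v\sim A$,
$$F(H_A)=F(H_v)\leq\cF(H_v,\rho_0)=F(H_0)+\kappa_N\sum_b(1-\cos v_b),$$
which proves the right-hand inequality in \eqref{london}.

In the rest of this section $C$ may depend on $S$, $d$ and $T$. For an $\R^2$-valued function $\phi$ on the torus we write
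$$(\nabla_A\phi)_{xy}:=\phi_x-R_{A_{xy}}\phi_y,\qquad X_\phi:=\sum_x\phi_x\cdot\sigma_x,$$
where each bond has its positive orientation. Norms and scalar products of functions are those of $\ell^2$. The \emph{magnetization} of a state $\rho$ is the function $m_x=\rho(\sigma_x)$. It satisfies $|m_x|\leq S$. Finally, $\omega(k):=2\sum_j(1-\cos k_j)$.

\begin{lemma}\label{gd}
For every potential $A$ and every state $\rho$ with magnetization $m$,
$$\cF(H_A,\rho)\geq F(H_0)+\tfrac12\|\nabla_Am\|^2.$$
\end{lemma}

\begin{proof}
By continuity we may take $T>0$. For an $\R^2$-valued function $h$ on the bonds, put
$$H(A,h):=\frac12\sum_b|(\nabla_A\sigma)_b-h_b|^2-d\sum_x|\sigma_x|^2=H_A-\la h,\nabla_A\sigma\ra+\frac12\|h\|^2,$$
and $Z(A,h):=\Tr e^{-H(A,h)/T}$. We show that $Z(A,h)\leq Z(0,0)$. The choice $h=\nabla_Am$ in $\cF(H(A,h),\rho)\geq F(H_0)$ then gives the lemma.

We use the following form of \cite[Lemma 4.1]{DLS}. For real symmetric matrices $P,P',C_j,C_j'$ of the same size, let
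$$z(P,C;P',C'):=\Tr\exp\Big(P\otimes1+1\otimes P'-\sum_j(C_j\otimes1-1\otimes C_j')^2\Big).$$
Then
\begin{equation}\label{rp}
z(P,C;P',C')^2\leq z(P,C;P,C)\,z(P',C';P',C').
\end{equation}
Indeed, apply Trotter's formula and write each factor $e^{-Y^2/n}$ as a Gaussian average of $e^{i\xi Y}$. Since the matrices are real, the trace becomes an average of $\tau(\xi)\overline{\tau'(\xi)}$, where $\tau$ is built from $(P,C)$ and $\tau'$ is built in the same way from $(P',C')$. The Cauchy--Schwarz inequality gives \eqref{rp}.

Choose a basis in which $S^1$ and $S^2$ are both real. Cut the torus into two halves by a pair of planes which bisect bonds, and identify the halves by the reflection $x\mapsto x'$. A cut bond contributes $\frac12|(\sigma_x-h_b)-R_{A_{xy}}\sigma_y|^2$, which has the form needed in \eqref{rp}. On the right of \eqref{rp} it is replaced by $\frac12|\sigma_x-\sigma_{x'}|^2$, or by $\frac12|R_{A_{xy}}(\sigma_y-\sigma_{y'})|^2=\frac12|\sigma_y-\sigma_{y'}|^2$. Call a bond \emph{trivial} if $R_{A_{xy}}$ is the identity and $h_b=0$. We have shown that $Z(A,h)^2\leq Z(A^+,h^+)Z(A^-,h^-)$, where the two new configurations consist of one half, its mirror image, and trivial cut bonds.

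The function $Z$ is periodic in $A$ and tends to zero as $h\to\infty$, so it attains its maximum. Take a maximizer with the least number of non-trivial bonds. If such a bond exists, cut through it. Both reflected configurations are maximizers, and one of them has fewer non-trivial bonds. This contradiction shows that the maximum is $Z(0,0)$.
\end{proof}

\begin{lemma}\label{pin}
Let $H$ be any self-adjoint operator on the spins of the torus. Let $0<t<1$, $0<\mu\leq1$, and $D:=\nabla_A^*\nabla_A+\mu^2$. There is a state $\rho$, with magnetization $m$, which minimizes $\cF(K,\cdot)$ for $K:=H-tX_{Dm}$ and satisfies
\begin{equation}\label{pin1}
\cF(H,\rho)-\frac t2\la m,Dm\ra\leq F(H).
\end{equation}
For every $\phi$, the variance of $X_\phi$ in this state obeys
\begin{equation}\label{pin2}
\Var X_\phi\leq\frac Tt\la\phi,D^{-1}\phi\ra+\frac12\Big(\frac1t\la\phi,D^{-1}\phi\ra\;\rho\big([X_\phi,[K,X_\phi]]\big)\Big)^{1/2}.
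\end{equation}
\end{lemma}

\begin{proof}
Let $T>0$. The function
$$J(u):=F(H-tX_{Du})+\frac t2\la u,Du\ra$$
is smooth and tends to infinity with $u$. Let $u$ be a minimum point, and let $\rho$ be the Gibbs state of $H-tX_{Du}$. The equation $\nabla J(u)=0$ says that $u=m$. The inequality $J(m)\leq J(0)$ is \eqref{pin1}.

Let $\chi(X):=-\partial_s^2F(K-sX)|_{s=0}$. The Hessian of $J$ in the direction $D^{-1}\phi$ is non-negative, which means that
$$t^2\chi(X_\phi)\leq t\la\phi,D^{-1}\phi\ra.$$
The Falk--Bruch inequality (see \cite[Section 3]{DLS} or \cite{BU}) states that, for self-adjoint $X$,
$$\Var X\leq T\chi(X)+\tfrac12\big(\chi(X)\,\rho([X,[K,X]])\big)^{1/2}.$$
This proves \eqref{pin2}. For $T=0$, take a limit point of these states as $T\downarrow0$.
\end{proof}

We now prove the lower bound in \eqref{london}. Fix $0<\delta<\min\{1,m_*^2/4\}$. For an integer $\ell$, to be chosen shortly, apply Lemma \ref{pin} with
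$$H=H_A,\qquad t=\delta,\qquad\mu^2=\ell^2\,(TN^{-d}+N^{-2d}).$$
We take $N$ large enough that $N>\ell$ and $\mu\leq1$. Lemma \ref{gd} and \eqref{pin1} give
\begin{equation}\label{grad}
F(H_A)-F(H_0)\geq\frac{1-\delta}2\,\|\nabla_Am\|^2-S^2\ell^2(T+N^{-d}).
\end{equation}
It remains to show that $|m_x|$ is almost as large as $m_*$ wherever $\nabla_Am$ is small.

\vspace{0.2cm}

\noindent{\bf Fluctuations of block spins.} Let $Q$ be a cube with $\ell^d$ sites, and let $\phi$ satisfy $|\phi_x|=\ell^{-d}$ on $Q$ and vanish elsewhere. We claim that
\begin{equation}\label{block}
\Var X_\phi\leq C_\delta/\ell,
\end{equation}
uniformly in $A$, $N$ and $Q$.

The operator $K$ consists of bounded on-site and nearest-neighbour terms. Hence $\|[X_\psi,[K,X_\psi]]\|\leq C\|\psi\|^2$ for every $\psi$. The spectrum of $D$ lies in $[\mu^2,16]$. Let $\phi_j$ be the spectral projection of $\phi$ onto $4^{-j-1}<D\leq4^{-j}$, where $j\geq-2$ and $2^j\leq1/\mu$. By \eqref{pin2},
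$$\Var X_{\phi_j}\leq C_\delta\,(T4^j+2^j)\,\|\phi_j\|^2.$$
We have $\|\phi_j\|^2\leq\|\phi\|^2=\ell^{-d}$. Also, the kernel of $e^{-s\nabla_A^*\nabla_A}$ is dominated by the heat kernel for $A=0$, as one sees by expanding in the hopping terms. Since $\sum_x|\phi_x|=1$,
$$\|\phi_j\|^2\leq e\,\la\phi,e^{-4^jD}\phi\ra\leq eN^{-d}\sum_{k}e^{-4^j\omega(k)}\leq C(2^{-jd}+N^{-d}),$$
where $k$ runs over the $N^d$ momenta of the torus. The standard deviation is a seminorm, so
\begin{align*}
(\Var X_\phi)^{1/2}&\leq C_\delta\sum_j\big(T^{1/2}2^j+2^{j/2}\big)\big(\min\{\ell^{-d/2},2^{-jd/2}\}+N^{-d/2}\big)\\
&\leq C_\delta\Big(\ell^{-1/2}+N^{-d/2}\big(T^{1/2}\mu^{-1}+\mu^{-1/2}\big)\Big).
\end{align*}
Here we used that $T=0$ when $d=2$. Our choice of $\mu$ gives \eqref{block}. We now fix $\ell$ so large that, in every gauge and for every such cube,
\begin{equation}\label{block2}
\rho(|\bar\sigma_Q|^2)-|\rho(\bar\sigma_Q)|^2\leq\delta.
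\end{equation}

\vspace{0.2cm}

\noindent{\bf The modulus of the magnetization.} Let $H_0^{(L)}$ be the Hamiltonian without field on the torus of side $L$. By Definition \ref{defm} there is $\eta>0$ such that, for all large even $L$ and all states $\rho'$ on that torus,
\begin{equation}\label{near}
\cF(H_0^{(L)},\rho')\leq F(H_0^{(L)})+\eta L^d\quad\Longrightarrow\quad\rho'(M_\ell)\geq m_*^2-\delta.
\end{equation}
Let $N>L$ and $\tau>0$. Call a cube $Q$ with $L^d$ sites \emph{calm} if $|(\nabla_Am)_b|\leq\tau$ on all its bonds. We show that $L$, and then $\tau$, $\epsilon_0$ and $N_0$, can be chosen so that
\begin{equation}\label{calm}
|m_x|^2\geq m_*^2-4\delta\qquad\text{at every site of a calm cube.}
\end{equation}

This statement is gauge invariant. We use the axial gauge in $Q$, in which $|A_b|\leq dL\epsilon_0$ modulo $2\pi$. Write $K=K_Q+K'+Y$, where $K_Q$ contains the terms inside $Q$, $K'$ those outside, and $Y$ the bonds in between. Thus $\|Y\|\leq CL^{d-1}$. Let $\rho_Q$ be the restriction of $\rho$ to $Q$. Subadditivity of the entropy and minimality of $\rho$ give
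$$\cF(K_Q,\rho_Q)+F(K')\leq\cF(K_Q+K',\rho)\leq F(K)+\|Y\|\leq F(K_Q)+F(K')+2\|Y\|.$$
At the interior sites of a calm cube, $|(Dm)_x|\leq2d\tau+\mu^2S$. Identifying $Q$ with the torus of side $L$, we get
$$\|K_Q-H_0^{(L)}\|\leq CL^d\big(L^{-1}+L\epsilon_0+\tau+\mu^2\big).$$
Consequently
$$\cF(H_0^{(L)},\rho_Q)\leq F(H_0^{(L)})+CL^d\big(L^{-1}+L\epsilon_0+\tau+\mu^2\big).$$
Choose $L$ large, then $\tau$ and $\epsilon_0$ small and $N_0$ large, so that \eqref{near} applies to $\rho_Q$.

Among the cubes averaged in $M_\ell$, a fraction at most $d\ell/L$ wraps around the small torus. If $L$ is large enough, some genuine subcube $Q'\subset Q$ therefore has $\rho(|\bar\sigma_{Q'}|^2)\geq m_*^2-2\delta$. By \eqref{block2}, the mean of $m$ over $Q'$ has squared length at least $m_*^2-3\delta$. The oscillation of $m$ on $Q$ is at most $CL(\tau+L\epsilon_0)$. After decreasing $\tau$ and $\epsilon_0$ once more, we obtain \eqref{calm}.

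\vspace{0.2cm}

\noindent{\bf The London energy.} Write $m_x=|m_x|R_{-\theta_x}(1,0)$, and let $v_{xy}\in[-\pi,\pi]$ represent $A_{xy}-\theta_y+\theta_x$. Call a bond \emph{good} if it lies in a calm cube. A bond with $|(\nabla_Am)_b|>\tau$ belongs to at most $L^d$ cubes, and each cube has at most $dL^d$ bonds. So the number of bonds which are not good is at most $dL^{2d}\tau^{-2}\|\nabla_Am\|^2$. On a good bond, \eqref{calm} gives
$$|(\nabla_Am)_{xy}|^2\geq4|m_x||m_y|\sin^2(v_{xy}/2)\geq4(m_*^2-4\delta)\sin^2(v_{xy}/2).$$
Choose $a>0$ so small that $m_*^2a^2dL^{2d}\tau^{-2}\leq\delta$ and $4\sin^2(s/2)\geq(1-\delta)\min\{s,a\}^2$ for $0\leq s\leq\pi$. Adding the contributions of both kinds of bonds,
$$(1-\delta)(m_*^2-4\delta)\,\cL_a(A)\leq\frac{1+\delta}2\,\|\nabla_Am\|^2.$$
Together with \eqref{grad}, this proves \eqref{london} once $\delta$ is so small that $(1-\delta)^2(m_*^2-4\delta)\geq(1+\delta)\gamma$.

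\vspace{0.2cm}

\noindent{\bf Positivity of the condensate density.} Fix $\ell$, and let $M$ be the number whose infimum over $\ell$ is taken in Definition \ref{defm}. Along a sequence $N\to\infty$ there are states $\rho_N$ with $\cF(H_0,\rho_N)=F(H_0)+o(N^d)$ and $\limsup\rho_N(M_\ell)\leq M$. Fix $t<1$ close to one and let $\lambda>0$. Apply Lemma \ref{pin} with
$$A=0,\qquad H=H_0+\lambda N^dM_\ell,\qquad\mu^2=1/N.$$
Below, $o(1)$ denotes terms which vanish when first $N\to\infty$ and then $\lambda\to0$.

Put $\Delta:=N^{-d}(\cF(H_0,\rho)-F(H_0))$. Lemma \ref{gd} gives $\|\nabla_0m\|^2\leq2N^d\Delta$. Bounding $F(H)$ in \eqref{pin1} with the trial state $\rho_N$, we get
$$\limsup_{N\to\infty}\big((1-t)\Delta+\lambda\rho(M_\ell)\big)\leq\lambda M.$$
Hence $\Delta=o(1)$, $N^{-d}\|\nabla_0m\|^2=o(1)$, and $\rho(M_\ell)\leq M+o(1)$. In particular $m$ is almost constant on most cubes of side $\ell$, so that
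\begin{equation}\label{mM}
N^{-d}\|m\|^2\leq\rho(M_\ell)+o(1)\leq M+o(1).
\end{equation}

Let $g_j$ be the average of $\rho(S_x^jS_y^j)$ over all bonds, and $g=g_1+g_2$. A fully polarized state shows that $F(H_0)\leq-dN^dS^2$. Since the entropy per site is at most $\ln(2S+1)$,
\begin{equation}\label{gbound}
g\geq S^2-Td^{-1}\ln(2S+1)-o(1).
\end{equation}
Rotating the spins of the two sublattices by $\pm\pi/2$ around the first axis preserves the entropy and changes $g$ into $g_1-g_3$. As $\Delta=o(1)$, it follows that $-g_3\leq g_2+o(1)$. Likewise $-g_3\leq g_1+o(1)$, so
\begin{equation}\label{g3}
-2g_3\leq g+o(1).
\end{equation}

For a momentum $k$ consider the four observables
$$N^{-d/2}\sum_x\cos(k\cdot x)S_x^j,\qquad N^{-d/2}\sum_x\sin(k\cdot x)S_x^j,\qquad j=1,2.$$
Let $\Gamma(k)$ be the sum of their variances, and $\Xi(k)$ the sum of their double commutators $\rho([X,[K,X]])$. Put $c_k=d^{-1}\sum_j\cos k_j$, so that $\omega(k)=2d(1-c_k)$. Fourier inversion gives the sum rule
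\begin{equation}\label{sumrule}
g=\frac1{dN^d}\sum_{b=(x,y)}m_x\cdot m_y+N^{-d}\sum_kc_k\Gamma(k).
\end{equation}
By \eqref{mM}, the first term is at most $M+o(1)$. By \eqref{pin2} and the Cauchy--Schwarz inequality,
$$\Gamma(k)\leq\frac{2T}{t(\omega(k)+\mu^2)}+\Big(\frac{\Xi(k)}{2t(\omega(k)+\mu^2)}\Big)^{1/2}.$$
The commutation relations give, uniformly in $k$,
$$\Xi(k)=N^{-d}\sum_{b=(x,y)}\rho\big(2\,\sigma_x\cdot\sigma_y-4\cos(k\cdot(x-y))S_x^3S_y^3\big)+o(1).$$
The main term comes from $H_0$. The other two terms of $K$ contribute at most $C\lambda$ and $CN^{-d}\sum_x|(Dm)_x|=o(1)$. If $c_k\geq0$, the average of $\Xi(k)$ over the permutations of the coordinates of $k$ is
$$2d(g-2g_3c_k)+o(1)\leq2dg(1+c_k)+o(1),$$
by \eqref{g3}.

Insert these bounds into \eqref{sumrule}, drop the terms with $c_k<0$, and use the concavity of the square root. The term $k=0$ is $O(N^{1-d})$. The other terms form convergent Riemann sums, and we arrive at
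$$g\leq M+I_d\sqrt{g/2t}+CT/t+o(1),\qquad I_d:=\int_{[-\pi,\pi]^d}(c_k)_+\Big(\frac{1+c_k}{1-c_k}\Big)^{1/2}\frac{dk}{(2\pi)^d}.$$
The thermal term is finite because it only occurs for $d=3$. The constants $I_d$ are those of \cite{KLS}. Their values are $I_2\approx0.6468$ and $I_3\approx0.3499$ \cite[Table 1]{BU}, so $I_d/\sqrt2<0.46$.

The function $s-I_d\sqrt{s/2t}$ increases for $s\geq I_d^2/8t$, and $I_d^2/8<0.06<S^2$. Using \eqref{gbound} and letting $t\to1$, we conclude that $M\geq S^2-0.46S-CT$ for small $T$. This bound does not depend on $\ell$, and part 2 follows. \qed

\section{Proof of Corollary \ref{cor}}

Changing the boundary conditions changes $F$ by $O(N^{d-1})$. By Theorem \ref{thm1} and Remark \ref{rem1}, $f(B)$ is therefore the limit of $N^{-d}F(H_A)$ for any torus potentials $A$ which are equivalent to $A^{B_N}$ in the box $\{0,\dots,N-1\}^d$, provided that $B_N\to B$. In view of Theorem \ref{thm2}, we only have to estimate the London energy. For $d=3$, all the estimates below are applied in each of the $N$ horizontal planes, with potentials and gauges taken to be independent of $x_3$ in the upper bound. So we assume $d=2$.

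\subsection{The upper bound}

Take $B_N=B$. We choose for $\theta$ the phase of the Gaussian entire function (see \cite{HKPV}),
$$G(x)=e^{-B|z|^2/4}\sum_{j\geq0}\xi_j\frac{(B/2)^{j/2}z^j}{\sqrt{j!}},\qquad z=x_1+ix_2,$$
where the $\xi_j$ are independent standard complex Gaussian variables. Its covariance is
$$\E\,G(y)\overline{G(x)}=\exp\big(-B|x-y|^2/4+iA^B_{xy}\big).$$
Thus, on a bond, $\theta_y-\theta_x-A^B_{xy}$ is distributed modulo $2\pi$ like $\arg(1+sZ)$. Here $s^2=e^{B/2}-1$, and $Z$ is the ratio of two independent standard complex Gaussian variables. The law of $Z$ is rotation invariant, and $|Z|^2$ has density $(1+u)^{-2}$.

On the event $|sZ|\leq1/2$ we have $\arg(1+sZ)^2=(\operatorname{Im}sZ)^2+O(|sZ|^3)$. The complement has probability at most $4s^2$. Hence
$$\E\,\arg(1+sZ)^2=\frac{s^2}2\ln\frac1{s^2}+O(s^2)=\frac B4\ln\frac1B+O(B).$$
There are two bonds per site, so
$$\cL_\pi(A)\leq N^2\Big(\frac B4\ln\frac1B+CB\Big)+CN.$$
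The upper bound in the corollary follows from \eqref{london}.

\subsection{The lower bound}

Choose $B_N\to B$ with $N^2B_N\in2\pi\Z$. For $0\leq x_1,x_2<N$, let $A$ equal $B_Nx_1$ on the bond from $x$ to $x+(0,1)$. On the bond from $x$ to $x+(1,0)$, let it equal $-NB_Nx_2$ if $x_1=N-1$, and $0$ otherwise. This potential has flux $B_N$ modulo $2\pi$ through every plaquette of the torus. We write $B$ for $B_N$, and prove that for all $r_0\geq1$ and $0<B<1/(2r_0^2)$,
\begin{equation}\label{vortex}
\Big(1+\frac C{a^2r_0}\Big)\cL_a(A)\geq N^2\,\frac B4\Big(\ln\frac1B-2\ln r_0-2\Big),
\end{equation}
with a numerical constant $C$. Bounds of this type are usually obtained from the ball construction of Jerrard and Sandier \cite{J,Sa}. We give a short proof, which combines the Fefferman--de la Llave decomposition into discs \cite{FL} with Yamada's observation \cite{Y} that an integer-valued variable with mean $\nu\in[0,1]$ has variance at least $\nu(1-\nu)$.

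Let $v\sim A$ be a minimizer with $|v_b|\leq\pi$, regarded as a periodic potential on $\Z^2$. Split $v=v'+v''$, where $v'$ is the part on the bonds with $|v_b|\leq a$. If $n''$ is the number of other bonds in a period, then
$$\cL_a(A)=\tfrac12\|v'\|^2+\tfrac12a^2n''.$$
For $z\in\R^2$, let $U(z,r)$ be the set of plaquettes whose centres lie in the disc of radius $r$ around $z$. Put
$$s(z,r):=\frac1{2\pi}\sum_{p\in U(z,r)}\dd v(p),\qquad\nu(z,r):=\frac B{2\pi}|U(z,r)|,$$
and define $s'$, $s''$ in the same way from $v'$, $v''$. Let $\varphi(s)=s^2$ for $|s|\leq1$, and $\varphi(s)=2|s|-1$ otherwise. We estimate from both sides the integral
$$\mathcal I:=\int_{r_0}^\infty\frac{dr}{r^3}\int_{[0,N)^2}\varphi(s(z,r))\,dz.$$

Let $r_0\leq r\leq(2B)^{-1/2}$. Then $|U|\leq4\pi r^2$, so $\nu\leq2Br^2\leq1$. We have $s\in\nu+\Z$. The convex function $\varphi$ lies above its chord through $\nu-1$ and $\nu$ at all these points, that is,
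$$\varphi(s)\geq\nu(1-\nu)+(2\nu-1)s.$$
Under integer translations of $z$, the number $\nu$ is constant, while $s$ sums to zero over a period. Also, the mean of $\nu$ over $z$ is $Br^2/2$. Therefore
\begin{equation}\label{Ilow}
\mathcal I\geq N^2\int_{r_0}^{(2B)^{-1/2}}\frac{Br^2}2(1-2Br^2)\frac{dr}{r^3}\geq N^2\,\frac B4\Big(\ln\frac1B-2\ln r_0-2\Big).
\end{equation}

For the opposite estimate we use $\varphi(s)\leq(s')^2+2|s''|$. A bond contributes to $s''$ only if the disc contains exactly one of the two adjacent plaquette centres. This happens for a set of $z$ of area at most $4r$. So the contribution of $2|s''|$ to $\mathcal I$ is at most $4n''/r_0$.

The Fourier transform of the indicator of the disc is $\chi_r(k)=2\pi rJ_1(r|k|)/|k|$, where $J_1$ is the Bessel function. Since $\int_0^\infty J_1(u)^2u^{-1}du=1/2$ and $J_1(u)^2\leq C/u$,
$$\int_{r_0}^\infty|\chi_r(k)|^2\frac{dr}{r^3}\leq\min\Big\{\frac{2\pi^2}{|k|^2},\ \frac C{r_0|k|^3}\Big\}.$$
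The discrete Fourier transform of $\dd v'$ has squared modulus at most $\omega(k)|\widehat{v'}(k)|^2$, and $\omega(k)\leq\min\{|k|^2,8\}$. For $0\neq k\in[-\pi,\pi)^2$ we thus have
$$\omega(k)\sum_{k'\in k+2\pi\Z^2}\int_{r_0}^\infty|\chi_r(k')|^2\frac{dr}{r^3}\leq2\pi^2+\frac C{r_0}.$$
By Parseval's identity on $\R^2/N\Z^2$, the contribution of $(s')^2$ to $\mathcal I$ is at most $(\frac12+C/r_0)\|v'\|^2$. Altogether $\mathcal I\leq(1+C/(a^2r_0))\cL_a(A)$, and \eqref{Ilow} gives \eqref{vortex}.

If $m_*=0$, the lower bound in the corollary follows from Lemma \ref{gd}. Otherwise fix $0<\gamma<m_*^2$ and combine \eqref{vortex} with \eqref{london}. Let successively $N\to\infty$, $B\downarrow0$, $r_0\to\infty$ and $\gamma\uparrow m_*^2$. This proves the lower bound. The optimality statement follows from Theorem \ref{thm2}(2) with $S=1/2$ and from Remark \ref{rem1}. \qed

\begin{thebibliography}{CGSS}

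\bibitem[A]{A} Abrikosov, A.A.: On the magnetic properties of superconductors of the second group. Sov. Phys. JETP {\bf 5}, 1174--1182 (1957)

\bibitem[AS]{AS} Avron, J.E., Simon, B.: Stability of gaps for periodic potentials under variation of a magnetic field. J. Phys. A {\bf 18}, 2199--2205 (1985)

\bibitem[B]{B} Bellissard, J.: Lipshitz continuity of gap boundaries for Hofstadter-like spectra. Commun. Math. Phys. {\bf 160}, 599--613 (1994)

\bibitem[BU]{BU} Bj\"ornberg, J.E., Ueltschi, D.: Reflection positivity and infrared bounds for quantum spin systems. In: {\it The Physics and Mathematics of Elliott Lieb}, EMS Press, 2022; arXiv:2204.12896

\bibitem[C]{C} Cornean, H.D.: On the Lipschitz continuity of spectral bands of Harper-like and magnetic Schr\"odinger operators. Ann. Henri Poincar\'e {\bf 11}, 973--990 (2010)

\bibitem[CGSS]{CGSS} Cornean, H.D., Garde, H., St{\o}ttrup, B., S{\o}rensen, K.S.: Magnetic pseudodifferential operators represented as generalized Hofstadter-like matrices. J. Pseudo-Differ. Oper. Appl. {\bf 10}, 307--336 (2019)

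\bibitem[CP]{CP} Cornean, H.D., Purice, R.: Spectral edge regularity of magnetic Hamiltonians. J. London Math. Soc. {\bf 92}, 89--104 (2015); arXiv:1406.6624

\bibitem[CY]{CY} Correggi, M., Yngvason, J.: Energy and vorticity in fast rotating Bose--Einstein condensates. J. Phys. A {\bf 41}, 445002 (2008)

\bibitem[DLS]{DLS} Dyson, F.J., Lieb, E.H., Simon, B.: Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. J. Stat. Phys. {\bf 18}, 335--383 (1978)

\bibitem[E]{E} Elliott, G.: Gaps in the spectrum of an almost periodic Schr\"odinger operator. C. R. Math. Rep. Acad. Sci. Canada {\bf 4}, 255--259 (1982)

\bibitem[FL]{FL} Fefferman, C., de la Llave, R.: Relativistic stability of matter I. Rev. Mat. Iberoam. {\bf 2}, 119--213 (1986)

\bibitem[F]{F} Feynman, R.P.: Application of quantum mechanics to liquid helium. Prog. Low Temp. Phys. {\bf 1}, 17--53 (1955)

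\bibitem[FSS]{FSS} Fr\"ohlich, J., Simon, B., Spencer, T.: Infrared bounds, phase transitions and continuous symmetry breaking. Commun. Math. Phys. {\bf 50}, 79--95 (1976)

\bibitem[HKPV]{HKPV} Hough, J.B., Krishnapur, M., Peres, Y., Vir\'ag, B.: {\it Zeros of Gaussian Analytic Functions and Determinantal Point Processes}. AMS, Providence, 2009

\bibitem[J]{J} Jerrard, R.L.: Lower bounds for generalized Ginzburg--Landau functionals. SIAM J. Math. Anal. {\bf 30}, 721--746 (1999)

\bibitem[KLS]{KLS} Kennedy, T., Lieb, E.H., Shastry, B.S.: The XY model has long-range order for all spins and all dimensions greater than one. Phys. Rev. Lett. {\bf 61}, 2582--2584 (1988)

\bibitem[Le]{Le} Lewin, M.: Geometric methods for nonlinear many-body quantum systems. J. Funct. Anal. {\bf 260}, 3535--3595 (2011)

\bibitem[Li]{Li} Lieb, E.H.: Flux phase of the half-filled band. Phys. Rev. Lett. {\bf 73}, 2158--2161 (1994)

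\bibitem[LS]{LS} Lieb, E.H., Seiringer, R.: Derivation of the Gross--Pitaevskii equation for rotating Bose gases. Commun. Math. Phys. {\bf 264}, 505--537 (2006)

\bibitem[N1]{N1} Nenciu, G.: Stability of energy gaps under variation of the magnetic field. Lett. Math. Phys. {\bf 11}, 127--132 (1986)

\bibitem[N2]{N2} Nenciu, G.: On the smoothness of gap boundaries for generalized Harper operators. In: {\it Advances in Operator Algebras and Mathematical Physics}, 173--182, Theta, Bucharest, 2005

\bibitem[O]{O} Onsager, L.: Statistical hydrodynamics. Nuovo Cimento {\bf 6}, Suppl. 2, 279--287 (1949)

\bibitem[Sa]{Sa} Sandier, E.: Lower bounds for the energy of unit vector fields and applications. J. Funct. Anal. {\bf 152}, 379--403 (1998)

\bibitem[SS]{SS} Sandier, E., Serfaty, S.: On the energy of type-II superconductors in the mixed phase. Rev. Math. Phys. {\bf 12}, 1219--1257 (2000)

\bibitem[Se]{Se} Sewell, G.L.: Off-diagonal long-range order and the Meissner effect. J. Stat. Phys. {\bf 61}, 415--422 (1990)

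\bibitem[Y]{Y} Yamada, M.: Geometrical study of the pair distribution function in the many-body problem. Prog. Theor. Phys. {\bf 25}, 579--594 (1961)

\end{thebibliography}

\end{document}
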